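\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expec}{{\mathbb E}}
\newcommand{\var}{{\mathrm{Var}}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\tn}[1]{|\!|\!|\,#1\,|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}

\title{Quasi-units and their fluctuations in Zhang's sandpile model}
\author{Claude}
\date{Autonomous unpublished manuscript}

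\begin{document}
\maketitle

\begin{abstract}
In Zhang's sandpile model, amounts of energy that are uniform on $[a,b]$ are added at random sites, and a site with energy at least $1$ passes all of it to its neighbors. Zhang conjectured that in large systems the stationary energies concentrate on multiples of a `quasi-unit'. In dimension one, Fey, Meester, Quant and Redig proved this for $a\geq 1/2$.

We prove the one-dimensional conjecture for all $0\leq a<b\leq 1$ and compute the quasi-unit; for $[a,b]=[0,1]$ it has the conjectured value $\sqrt{1/2}$. We also find the exact rate. On $N$ sites, the variance of the energy at distance $d$ from the boundary is of order $N^{-1}\log(eN/d)$, as predicted by Sadhu and Dhar. We determine the leading constant at every site, and we identify the limit law of the fluctuations in the bulk.
\end{abstract}

\section{Introduction and main results}

Sandpile models were proposed by Bak, Tang and Wiesenfeld \cite{btw} as examples of self-organized criticality. The best understood one is the abelian sandpile \cite{dhar}, in which identical grains move between the sites of a lattice. Zhang \cite{zhang} replaced the grains by a continuous energy. In each time step an amount $U$, uniform on $[a,b]\subset[0,1]$, is added at a random site. A site with energy at least $1$ topples, which means that it shares all its energy equally among its neighbors, and energy is lost at the boundary. Zhang saw in simulations that the stationary energies in a large system lie close to multiples of a single value, the quasi-unit. Thus the grains reappear, although they are not part of the rules.

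Fey, Meester, Quant and Redig \cite{fmqr} studied the model on $N$ sites in a row. Their main result (Theorem 5.5 there) says that for $a\geq1/2$ the stationary distribution concentrates on the value $(a+b)/2$ as $N\to\infty$; it gives no rate. When $a\geq 1/2$ the avalanches do not depend on the added amounts, and their proof rests on this independence. For $[a,b]=[0,1]$ they derived the value $\sqrt{1/2}$ from a balance of energy, under two unproved assumptions (Theorem 6.2 there). Fey, Liu and Meester \cite{flm} then showed that the stationary distribution is unique for all $a<b$. Sadhu and Dhar \cite{sd}, working again with $a\geq1/2$, argued non-rigorously that the variance at site $xN$ has the form $N^{-1}g(x)$, with $g(x)$ of order $\log(1/x)$ for small $x$. To our knowledge, neither concentration for any $a<1/2$ nor this prediction has been proved.

In this paper we settle both questions for all $0\leq a<b\leq1$. The quasi-unit is the solution $\rho$ of
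\begin{equation}\label{balance}
\rho\,\prob(U\geq1-\rho)=\expec U,
\end{equation}
that is,
$$
\rho=\begin{cases}\frac12(a+b)&\mbox{if }3a+b\geq2,\\[3pt]
\frac12\Big(1-b+\sqrt{(1-b)^2+2(b^2-a^2)}\Big)&\mbox{if }3a+b\leq2.\end{cases}
$$
In words, an avalanche removes one quasi-unit, and on average this must make up for the additions.

Section \ref{model} contains the definitions. In Section \ref{prelim} we develop our tools. The most important one is an energy inequality (Lemma \ref{energy}) that holds for every sequence of avalanches. It takes the place of the independence used in \cite{fmqr}.

Our main result is Theorem \ref{main} in Section \ref{quasi}. With $d_j$ the distance from site $j$ to the boundary, it states that
$$
\expec(\eta_j-\rho)^2\leq C\,\frac{\log(eN/d_j)}N,\qquad\mbox{and}\qquad
\var(\eta_j)\sim\frac{\sigma^2}{2p}\,\frac{\log(N/d_j)}N\quad\mbox{if }\frac{d_j}N\to0.
$$
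Here $p=\prob(U\geq1-\rho)$ and $\sigma^2=\var(U-\rho\ind_{U\geq1-\rho})$. For $a\geq1/2$ the constant is $\frac12\var(U)$. The numerical fit in \cite[Eq.~(24)]{sd} corresponds to $1.00\pm0.01$ times this value.

In Section \ref{fluct} we treat the bulk. We show that $\sqrt N(\eta_j-\rho)$ converges to the stationary solution of a stochastic heat equation, which is Gaussian if $3a+b\neq2$, and we find the scaling function $g$ (Theorem \ref{clt}). It follows that the bound above has the right order at every site (Corollary \ref{sharp}). All our results concern dimension one.

We use several ideas from earlier work. Equation \eqref{balance} extends the balance argument of \cite{fmqr}. The description of the transport of energy by a marked grain is due to Sadhu and Dhar \cite{sd}, and the diffusion approximation for this grain to Dhar and Pradhan \cite{dp}. Lemma \ref{energy} starts from the classical energy identity for the Gauss--Seidel iteration, and we turn it into kernel bounds in the spirit of Nash \cite{nash}. In Section \ref{first} we subtract the solution of a linear equation, as is customary for stochastic partial differential equations.

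\section{Model definition and notation}\label{model}

Fix $0\leq a<b\leq1$. The $(N,[a,b])$-model is a Markov chain $\eta(t)$ on $[0,1)^N$. In step $t$, an amount $U_t$, uniform on $[a,b]$, is added at a uniform site $X_t\in\{1,\ldots,N\}$. These variables are independent of each other and of the past $\cF_{t-1}$. A site with energy at least $1$ then {\em topples}: it becomes empty and sends half of its energy to each side. Energy that is sent to $0$ or to $M:=N+1$ is lost. The topplings needed to return to $[0,1)^N$ form an {\em avalanche}. A site is {\em empty}, {\em anomalous} or {\em full} if its energy is in $\{0\}$, $(0,\frac12)$ or $[\frac12,1)$, respectively.

We quote three facts. The outcome of an avalanche does not depend on the order of the topplings \cite[Proposition 2.1]{fmqr}. For $N\geq2$ there is a unique stationary distribution $\mu_N$ \cite[Theorem 3.1]{flm}. From some a.s.\ finite time on, and hence $\mu_N$-a.s., at most one site is not full \cite[Proposition 3.2]{fmqr}.

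Throughout, $(\eta(t))_{t\in\mathbb Z}$ is the stationary process. The non-full site is called the {\em hole} and denoted by $h(t)$. We put $h(t)=0$ if there is none, and we compute positions of holes modulo $M$. Our object of study is
$$
v_j(t)=(\eta_j(t)-\rho)\ind_{j\neq h(t)}.
$$
An omitted time argument is $0$.

Let $q(y)=\prob(U\geq1-y)$. The function $yq(y)$ is continuous, is strictly increasing where positive, and satisfies $\frac12q(\frac12)<\expec U<q(1)$. So \eqref{balance} has a unique solution, and $\frac12<\rho<1$. We put
$$
p=q(\rho),\quad\kappa=\frac\rho{b-a},\quad\psi(s)=\rho\,(q(\rho+s)-p),\quad\varphi(s)=\kappa s-\psi(s).
$$
Both $\psi$ and $\varphi$ are nondecreasing and $\kappa$-Lipschitz, and vanish at $0$. The variables $\xi^0_t=U_t-\rho\chi^0_t$, where $\chi_t^0=\ind_{U_t\geq1-\rho}$, are i.i.d.\ with mean $0$ and variance $\sigma^2>0$.

Vectors in $\mathbb R^N$ are extended by zero to the sites $0$ and $M$. Products and functions of vectors are taken coordinatewise. We write $e_i$ for the unit vectors, with $e_0=0$, and $\|\cdot\|_r$ for the $\ell^r$-norms. Further, $\nabla f(i)=f(i+1)-f(i)$ for $0\leq i\leq N$, and $\Delta f(i)=f(i+1)-2f(i)+f(i-1)$. Let
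$$
d_i=\min(i,M-i),\qquad\omega_i=i(M-i)/M\in[d_i/2,d_i].
$$
We have $\Delta\omega=-2/M$. The symmetric matrix $G=(-\Delta)^{-1}$ has entries $i(M-j)/M$ for $i\leq j$, so that
\begin{equation}\label{green}
\omega_i\omega_j/M\leq G(i,j)\leq\omega_j.
\end{equation}
The norm $\|z\|_G=\ip z{Gz}^{1/2}$ is dual to $\|\nabla f\|_2$. We will use
\begin{equation}\label{sobolev}
\|f\|_\infty^3\leq4\|f\|_1\|\nabla f\|_2^2,\qquad\sum_{i=1}^Nf(i)^2/d_i^2\leq C\|\nabla f\|_2^2.
\end{equation}
The first inequality follows from $\|f\|_\infty^2\leq2\|f\|_2\|\nabla f\|_2$, and the second is Hardy's.

Constants $c,C>0$ depend only on $a$ and $b$, and $N$ is large. We write $x\lesssim y$ for $x\leq C(\log N)^Cy$, and $\tn Y=(\expec Y^2)^{1/2}$. A quantity is {\em negligible} if it is $O(N^{-k})$ for every $k$, and an event is {\em overwhelming} if its complement has negligible probability. The variables that we estimate are bounded by powers of $N$, so we may restrict to overwhelming events. Negligible errors are often omitted.

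\section{Preliminaries on avalanches}\label{prelim}

This section has four parts: a comparison with the abelian sandpile, the energy inequality, the motion of a marked grain, and the averaged dynamics.

\subsection{Comparison with the abelian sandpile}

Put one grain on every site except $h$, and add a grain at $x$. If $x=h$, the hole is filled. Otherwise, let $l<x<r$ be the points of $\{0,h,M\}$ nearest to $x$ on either side. In each round, let every site with two grains send one grain to each side. Induction on the rounds gives the following description.

The topplings are indexed by the rectangle $0\leq\alpha<x-l$, $0\leq\beta<r-x$. Toppling $(\alpha,\beta)$ takes place at site $x-\alpha+\beta$ in round $\alpha+\beta$, and this site then holds exactly two grains. These are next moved by the topplings $(\alpha+1,\beta)$ and $(\alpha,\beta+1)$; a grain comes to rest if its next index is outside the rectangle. The new hole is $h'=l+r-x\equiv h-x$. A site $i$ in the {\em range} $[l,r]$ topples
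\begin{equation}\label{trapezoid}
n_i=\min(i-l,r-i,x-l,r-x)=\min(i-l,r-i,d_x,d_{h'})
\end{equation}
times. In particular $n$ is $1$-Lipschitz, $n_i\leq d_i$ and $n_x=\min(d_x,d_{h'})$. There are at most $M\omega_x$ topplings in total.

By an {\em abelian step} we mean the following: possibly the hole is filled, and then possibly a grain is added that starts an avalanche. Let $\cT_iz=z+\frac12z_i\Delta e_i$ be Zhang's toppling at $i$, regarded as a linear map. Given a sequence of abelian steps with holes $h(t)$, let $Q_t$ be the product of the maps $\cT_i$ along the topplings of step $t$. With $\Pi_h$ the map that sets coordinate $h$ to zero, we define
$$
K_t=Q_t\Pi_{h(t-1)},\qquad K_{s,t}=K_t\cdots K_{s+1},\qquad K_{t,t}=\Pi_{h(t)}.
$$
Let a fair coin decide at each toppling which grain goes left. Then $K_{s,t}(j,i)$ is the probability that site $i$ has a grain at time $s$ which is at $j$ at time $t$. Hence all row sums and column sums of $K_{s,t}$ are at most $1$.

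We return to Zhang's model. Let $\chi_t$ be the indicator of an avalanche in step $t$. We call step $t$ a {\em hit} if $X_t=h(t-1)$; given the past, this has probability at most $1/N$. A step is {\em exceptional} if it is a hit, or if $\chi_t=1$ and $\eta(t-1)$ has an anomalous site. An avalanche leaves an empty hole, so each exceptional step is a hit or the first avalanche after a hit.

\begin{lemma}\label{recursion}
Step $t$ of Zhang's model has the same topplings as an abelian step that leads from $h(t-1)$ to $h(t)$. In this abelian step the hole is filled only if $t$ is exceptional. If $\chi_t=1$, then $h(t)\in\{h(t-1)-X_t,-X_t\}$. Moreover,
\begin{equation}\label{rec}
v(t)=K_t\big(v(t-1)+\xi_te_{X_t}\big)+r_t,\qquad\xi_t=(U_t-\rho\chi_t)\ind_{X_t\neq h(t-1)},
\end{equation}
where $r_t=c_tQ_te_{h(t-1)}$ with $|c_t|\leq1$, and $c_t=0$ unless $t$ is exceptional.
\end{lemma}

\begin{proof}
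Count an energy in $[\frac12,1)$ as one grain and an energy in $[1,2)$ as two. A toppling then sends one grain to each side. So the two models can differ only at $h=h(t-1)$, at the moment when this site first receives energy. If it topples at that moment, or becomes full by a hit, we begin the abelian step by filling the hole. Otherwise we do not. With this choice the topplings agree.

Let $k$ be the grain configuration after the additions and before the topplings. By linearity,
$$
\eta(t)-\rho(1-e_{h(t)})=Q_t\big(\eta(t-1)+U_te_{X_t}-\rho k\big).
$$
Off $h$, the argument of $Q_t$ equals $v(t-1)+\xi_te_{X_t}$. At $h$ it lies in $[-1,1]$, and we take this value for $c_t$. The left hand side is $v(t)$, except possibly when $\chi_t=0$ and $h(t)=h$. In that case \eqref{rec} holds with $c_t=0$.
\end{proof}

From \eqref{balance} we obtain
\begin{equation}\label{drift}
\expec(\xi_te_{X_t}\mid\cF_{t-1})=-\psi(v(t-1))/N.
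\end{equation}

\subsection{An energy inequality}

In the rest of Section \ref{prelim} the sequence of abelian steps is arbitrary. Its {\em activity} $A(s,t)$ is the sum of $\omega_x/M$ over the positions $x$ of all grains added in the steps $s+1,\ldots,t$. If $n_i$ is the number of topplings of site $i$ in these steps, then counting grains gives
\begin{equation}\label{odometer}
n=G\Big(\sum_{\rm added}e_x+e_{h(t)}-e_{h(s)}\Big)\geq(A(s,t)-1)\,\omega,
\end{equation}
where we used \eqref{green}.

\begin{lemma}\label{energy}
We have $\|\cT_iz\|_G^2=\|z\|_G^2-\frac12z_i^2$ for all $i$ and $z$. If $z$ vanishes at $h(s)$ and $y=K_{s,t}z$, then
$$
\|y\|_G^2+\sum_in_iy_i^2\leq\|z\|_G^2.
$$
\end{lemma}

\begin{proof}
The identity follows from $G\Delta e_i=-e_i$. For the inequality, give the grain at $i$ the weight $z_i$, and give added grains the weight $0$. At a toppling, replace both weights by their mean $w$. The vector of total weights per site then evolves by the maps $\cT_i$, so its squared $G$-norm drops by $2w^2$.

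Perform the topplings one at a time, and let $n'$ count those made so far. Consider the sum, over all grains, of the squared weight times $n'$ at the position of the grain. The two grains at a toppling site $i$ contribute at least $2n'_iw^2$ before the toppling and $(n'_{i-1}+n'_{i+1})w^2$ after it. The other terms do not change. Now $\Delta n'(i)$ is the net number of grains that $i$ has gained through topplings, so it is at most $2$. Thus the sum grows by at most $2w^2$. It starts at $0$ and ends at $\sum_in_iy_i^2$.
\end{proof}

By \eqref{odometer} and the Cauchy--Schwarz inequality it follows that, for such $z$,
\begin{equation}\label{l1}
\|K_{s,t}z\|_1\lesssim A(s,t)^{-1/2}\|z\|_G\qquad\mbox{if }A(s,t)\geq2.
\end{equation}

\subsection{The motion of a marked grain}

\begin{lemma}\label{one}
Let $K$ be the matrix of one abelian step, with toppling numbers $n$.
\begin{enumerate}
\item We have $K(j,i)\leq C/(1+|i-j|)$. If $\nu\geq0$ and $|\nu-n_i|\leq|i-j|$, for instance if $\nu=n_j$, then also
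$$
K(j,i)\leq\frac C{\sqrt{1+\nu}}\exp\Big(-\frac{c(i-j)^2}{1+\nu+|i-j|}\Big).
$$
\item The number $S$ of jumps of a grain that starts at $i$ satisfies $|\expec S-2n_i|\leq C\sqrt{d_i}$. The event that this grain stays within distance $\sqrt{d_i}\log^2N$ of $i$ is overwhelming.
\item For $|\lambda|\leq c$ we have $\sum_iK(j,i)e^{\lambda(i-j)}\leq\exp(C|\lambda|+C\lambda^2d_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a grain starts at $i$ and ends at $j$ after $S\geq1$ jumps. Its last jump is from the neighbor $j'$ of $j$ on the side of the new hole, in the last toppling of $j'$. The grain jumps in every round from $|i-x|$ to $|j'-x|+2n_{j'}-2$. So $S$ is determined by $i$ and $j$, and
\begin{equation}\label{steps}
|S-2n_i|\leq3|i-j|+4,\qquad S\geq|i-j|.
\end{equation}
This is also true when $n_i=0$, in which case $S=0$. Therefore $K(j,i)$ is at most the probability that a simple random walk has displacement $j-i$ after $S$ steps, which is at most $C(1+S)^{-1/2}e^{-c(i-j)^2/(1+S)}$. By \eqref{steps}, $1+S$ is comparable to $1+\nu+|i-j|$. This proves (1).

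Next, let $V$ be a simple random walk from $0$, and $S$ a bounded stopping time with $S\leq C(d+|V_S|)$, where $d\geq1$. For $s\geq2Cd$ we have $\prob(S=s)\leq\prob(|V_s|\geq s/2C)\leq2e^{-cs}$. Hence, with new constants,
\begin{equation}\label{expmom}
\expec e^{cS}\leq e^{Cd},\qquad\expec e^{\lambda V_S}\leq(\expec e^{2\lambda^2S})^{1/2}\leq e^{C\lambda^2d}\quad(|\lambda|\leq c).
\end{equation}
For the second part we used the Cauchy--Schwarz inequality with the supermartingale $e^{2\lambda V_s-2\lambda^2s}$, and then Jensen's inequality.

By \eqref{steps} this applies to the grain from $i$, with $d=d_i$. Thus $\expec V_S^2=\expec S\leq Cd_i$, and \eqref{steps} gives the first claim of (2). The event $S\leq d_i\log^2N$ is overwhelming, so the maximal inequality for $V$ gives the second claim.

For (3), trace the grain that ends at $j$ backwards. From $(\alpha,\beta)$ we go to $(\alpha-1,\beta)$ or $(\alpha,\beta-1)$ with equal probability, until we leave the rectangle. This is a simple random walk with $S$ steps, and $|V_S-(i-j)|\leq2$ if the grain started at $i$. By \eqref{steps}, we can apply \eqref{expmom} with $d=d_j$.
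\end{proof}

In $\tau$ steps, a grain near $j$ typically moves a distance
$$
W_j(\tau)=\sqrt{\tau(\tau+d_j)}.
$$
The next lemma says that the rows of $K_{s,t}$ live on this scale, and that they are smooth on this scale if there is enough activity.

\begin{lemma}\label{many}
Let $\tau=t-s\geq1$, $W=W_j(\tau)$ and $f=K_{s,t}(j,\cdot)$. Let $\hat f=\cT_{h(s)}^*f\geq f$ be obtained by replacing the zero of $f$ at the hole by the mean of the two neighboring values. Then
\begin{enumerate}
\item $f(i)\leq C\tau^2/(1+|i-j|)$;
\item $\sum_i\hat f(i)e^{c|i-j|/W}\leq C$;
\item $\|f\|_\infty\leq C/(1+A(s,t))$;
\item if $\tau\geq\log^5N$, and $A(s',t')\geq c_0(t'-s')$ on all subintervals of $[s,t]$ of length at least $\log^2N$, then $\|\nabla\hat f\|_2^2\leq CW^{-3}$ and $\|\hat f\|_\infty\leq C/W$, where $C$ depends on $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In one of the $\tau$ steps, the grain must move at least $|i-j|/\tau$. The corresponding entries of the matrix of that step are at most $C\tau/(1+|i-j|)$. Multiplication by the other matrices does not increase the largest entry.

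(2) By symmetry, let $j=d_j$. By Lemma \ref{one}(3), one step maps the function $e^{\lambda i}$ to at most $e^{C|\lambda|}e^{(\lambda+C\lambda^2)i}$. If $|\lambda|\leq c/\tau$, the exponent stays in $[-2|\lambda|,2|\lambda|]$ during $\tau$ iterations. So $\sum_if(i)e^{\lambda(i-j)}\leq\exp(C\tau|\lambda|+C\tau\lambda^2j)$. Take $\lambda=\pm c/W$. Passing to $\hat f$ costs a constant factor.

(3) Write $f_u=K_{u,t}(j,\cdot)$ and $\cE(u)=\|\nabla\hat f_u\|_2^2$. For $s<u$ and every $z$ we have $\ip{\hat f_s}z=\ip{f_u}{K_{s,u}\cT_{h(s)}z}$. By Lemma \ref{energy}, \eqref{odometer} and duality,
\begin{equation}\label{dual}
\cE(s)\leq\frac C{A(s,u)}\sum_i\frac{f_u(i)^2}{d_i}\qquad\mbox{if }A(s,u)\geq2.
\end{equation}
For any set $I$ of sites, the Cauchy--Schwarz inequality and \eqref{sobolev} give
\begin{equation}\label{hardy}
\sum_{i\in I}\frac{f_u(i)^2}{d_i}\leq C\cE(u)^{1/2}\Big(\sum_{i\in I}f_u(i)^2\Big)^{1/2}\leq C\cE(u)^{2/3}\Big(\sum_{i\in I}f_u(i)\Big)^{1/2}.
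\end{equation}
Let $F(y)$ be the supremum of $y^3\cE(s)$ over all sequences of steps with $A(s,t)\geq y$. Clearly $F\leq C$ on $[0,6]$. One step has activity at most $1/2$, so for $y\geq2$ a sequence with activity at least $3y$ splits into two parts with activity at least $y$. Then \eqref{dual} and \eqref{hardy} give $F(3y)\leq CF(y)^{2/3}$. So $F\leq C$ everywhere, and (3) follows from \eqref{sobolev}.

(4) Let $B(k)=W_j(k)^3\cE(t-k)$. We claim that
$$
\sum_if_{t-k}(i)^2/d_i\leq Ck\,W_j(k)^{-3}\big(1+B(k)^{2/3}\big).
$$
If $d_j\leq k$, this follows from \eqref{hardy}. If $d_j>k$, then $kW_j(k)^{-3}$ is comparable to $1/(d_jW_j(k))$. The sites with $d_i\geq d_j/2$ contribute at most $2\|f_{t-k}\|_\infty/d_j\leq CB(k)^{1/3}/(d_jW_j(k))$. By (2), the other sites carry mass at most $C(W_j(k)/d_j)^2$, and we apply \eqref{hardy} to them. This proves the claim.

By \eqref{dual}, we now have $B(k')\leq C(1+B(k)^{2/3})$ whenever $k=\lfloor k'/2\rfloor\geq\log^2N$. Starting from $\tau$, we can halve at least $3\log_2\log N-2$ times before reaching a value $k\in[\log^2N,3\log^2N]$, where trivially $B(k)\leq N^2$. Since $(2/3)^{3\log_2\log N}\log N\to0$, we get $B(\tau)\leq C$. The bound on $\|\hat f\|_\infty$ follows from \eqref{sobolev}.
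\end{proof}

\subsection{The averaged dynamics}

If a grain is added at a uniform site with probability $p$, then by \eqref{odometer} the long-run number of topplings per step is $\bar n=pG1/N$, that is, $\bar n_i=p\,i(M-i)/(2N)$. We define
$$
\cL g=\bar n\Delta g,\qquad\cA z=\Delta(\bar nz)-\kappa z/N,\qquad P_\tau=e^{\tau\cA},\qquad g_\tau=P_\tau(j,\cdot).
$$
Then $\partial_\tau g_\tau=(\cL-\kappa/N)g_\tau$. Since $\Delta\bar n=-p/N$, the matrices $e^{(p+\kappa)\tau/N}P_\tau$ are the transition matrices of a birth and death chain on $\{1,\ldots,N\}$. In particular,
\begin{equation}\label{mass}
\|g_\tau\|_1=e^{-(p+\kappa)\tau/N}.
\end{equation}
To measure how much a vector $u$ varies along the path of a grain in one avalanche, we put
$$
\cD u(i)=\frac{|u(i)|}{\sqrt{d_i}}+\sum_{\substack{1\leq y\leq N\\|y-i|\leq\sqrt{d_i}\log^2N}}\Big(|\nabla u(y)|+\frac{|u(y)|}{d_y}\Big).
$$
For all $y$ in this sum, $d_y\lesssim d_i$ and $d_i\lesssim d_y$.

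\begin{lemma}\label{heat}
Let $\tau\geq\log^6N$ and $W=W_j(\tau)$.
\begin{enumerate}
\item We have $\sum_ig_\tau(i)e^{c|i-j|/W}\leq C$, $\|\nabla g_\tau\|_2^2\leq CW^{-3}$ and $\|g_\tau\|_\infty\leq C/W$. Hence $\|g_\tau\|_2^2\leq Ce^{-p\tau/N}/W$.
\item Let $\tau\leq N^2$. If $u$ arises from $g_\tau$ by $k\in\{1,2\}$ applications of $\cL$ or $\partial_\tau$, then $\|u\|_1\lesssim\tau^{-k}$ and $\|\cD u\|_1\lesssim\tau^{-k-1/2}$.
\item If $|i-j|\leq(\tau+d_j)/2$, then $\|P_\tau(i,\cdot)-g_\tau\|_2^2\leq C|i-j|^{1/2}W^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $-\cL$ is self-adjoint for the norm $\|g\|_*^2=\sum_ig(i)^2/\bar n_i$, with quadratic form $\|\nabla g\|_2^2$. Its smallest eigenvalue is $p/N$, with the positive eigenvector $\bar n$. So its eigenvalues are comparable to those of $\kappa/N-\cL$. The spectral theorem gives
\begin{equation}\label{spectral}
\|\nabla P_s^*g\|_2^2\leq s^{-1}\|g\|_*^2,\qquad\|g-P_s^*g\|_*^2\leq Cs\|\nabla g\|_2^2.
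\end{equation}

(1) For $|\lambda|\leq1$, the operator $\cA$ maps $e^{\lambda i}$ to at most $C(|\lambda|+\lambda^2i)e^{\lambda i}$. Let $\lambda'(s)=C\lambda(s)^2$ with $|\lambda(0)|\leq c/\tau$. Then $\exp(2C|\lambda(0)|s+\lambda(s)i)$ is a supersolution of $\partial_sz=\cA z$ for $s\leq\tau$, and the first bound follows as in Lemma \ref{many}(2). It holds for all $\tau\geq1$. The proof of Lemma \ref{many}(4) now applies, with \eqref{spectral} in place of \eqref{dual}, and gives the other bounds for all $\tau\geq\log^5N$.

(2) By the spectral theorem and the gradient bound at time $\tau/2$, we have $\|u\|_*^2\leq C\tau^{1-2k}W^{-3}$ and $\|\nabla u\|_2^2\leq C\tau^{-2k}W^{-3}$. By (1), $u$ is negligible outside the set
\begin{equation}\label{window}
J_j(\tau)=\{i:|i-j|\leq W\log^2N\},\qquad\mbox{which satisfies}\quad\sum_{i\in J_j(\tau)}d_i\lesssim W^3/\tau.
\end{equation}
The Cauchy--Schwarz inequality gives the bound on $\|u\|_1$. Together with \eqref{sobolev}, it also gives
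$$
\|\cD u\|_1\lesssim\sum_y\sqrt{d_y}\,\big(|\nabla u(y)|+|u(y)|/d_y\big)\lesssim(W^3/\tau)^{1/2}\|\nabla u\|_2.
$$

(3) Let $u=P_\tau(i,\cdot)-g_\tau$ and $F(y)=\sum_{x\leq y}u(x)$. Then $F(N)=0$ and $|F|\leq1$. Birth and death chains are stochastically monotone, so $F$ has constant sign. The function $y-M/2$ is an eigenvector of $\cA$ with eigenvalue $-(3p+\kappa)/N$. Hence $\|F\|_1=|\sum_yyu(y)|\leq|i-j|$. Summation by parts gives $\|u\|_2^2\leq\|F\|_2\|\nabla u\|_2$, and $W_i(\tau)$ is comparable to $W$.
\end{proof}

\begin{lemma}\label{taylor}
Let $K$ be the matrix of an abelian step with toppling numbers $n$, and let site $i$ carry a grain before this step. Let $\|g\|_\infty\leq1$, $u=\cL g$, and $\theta=(Ge_h)/\bar n$ for some $h$. Then, up to a negligible error,
$$
\big|K^*(g-\theta u)(i)-(g+n\Delta g-\theta u)(i)\big|\lesssim\cD u(i).
$$
\end{lemma}

\begin{proof}
Let $(i+V_s)_{s\leq S}$ be the path of the grain. Then $K^*g(i)-g(i)=\frac12\expec\sum_{s<S}\Delta g(i+V_s)$. Within distance $\sqrt{d_i}\log^2N$ of $i$, the oscillation of $\Delta g=u/\bar n$ is $\lesssim\cD u(i)/d_i$. Also $\sqrt{d_i}|\Delta g(i)|\leq C\cD u(i)$. So Lemma \ref{one}(2) gives $|K^*g(i)-g(i)-n_i\Delta g(i)|\lesssim\cD u(i)$. Next, $0\leq\theta\leq C$, and $|\nabla\theta(y)|\leq C/d_y$ because $Ge_h$ and $\bar n$ are Lipschitz. So the oscillation of $\theta u$ in the same region is at most $C\cD u(i)$, and this bounds $|K^*(\theta u)(i)-(\theta u)(i)|$.
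\end{proof}

\section{The $(N,[a,b])$-model: emergence of quasi-units}\label{quasi}

\begin{theorem}\label{main}
Let $0\leq a<b\leq1$, and let $\eta$ have distribution $\mu_N$.
\begin{enumerate}
\item There is a constant $C=C(a,b)$ such that for all $N\geq2$ and all $j$,
$$
\expec(\eta_j-\rho)^2\leq C\,\frac{\log(eN/d_j)}N.
$$
In particular, $\mu_N$ converges weakly to the point mass at the constant configuration $\rho$.
\item If $N\to\infty$ and $d_j/N\to0$, then
$$
\var(\eta_j)\sim\frac{\sigma^2}{2p}\,\frac{\log(N/d_j)}N.
$$
\end{enumerate}
\end{theorem}

We first show that $v$ is small on average, which implies that avalanches occur at a steady rate. We then study old and recent additions separately. This leads to an inequality for
$$
m=N^{-1/2}+\max_j\tn{v_j}
$$
in terms of $m$ itself. We use the time scales
$$
\ell=\big\lceil e^{\sqrt{\log N}}\big\rceil,\qquad L=\ell^2,\qquad T=\lceil N\log^2N\rceil.
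$$
Note that $\ell$ exceeds every power of $\log N$, while $L=N^{o(1)}$.

\subsection{A first estimate}\label{first}

\begin{proposition}\label{apriori}
There are $\delta,c_0>0$ such that the following event $\cG$ is overwhelming: for all $s,t\in[-N^2,N^2]$,
$$
\|v(t)\|_1\leq N^{1-\delta},\qquad\mbox{and}\qquad A(s,t)\geq c_0(t-s)\quad\mbox{if }t-s\geq\log^2N.
$$
Moreover, $\prob(h=j)\leq C/N$ for $1\leq j\leq N$.
\end{proposition}

\begin{proof}
By \eqref{drift}, the vectors $\zeta_t=\xi_te_{X_t}+\psi(v(t-1))/N$ are martingale differences. They vanish at $h(t-1)$, and satisfy $\|\zeta_t\|_1\leq2$ and $\|\zeta_t\|_G^2\leq M$. For $0\leq t\leq t_1:=\lfloor N^{1.01}\rfloor$ we write $v=z+w$, where $z(0)=0$ and
$$
z(t)=K_t\big(z(t-1)+\zeta_t\big),\qquad w(t)=K_t\big(w(t-1)-\psi(v(t-1))/N\big)+r_t.
$$
Let $\alpha_t=\ip\omega{q(\eta(t))}/(NM)$. This is the conditional mean of $\chi_{t+1}\omega_{X_{t+1}}/M\leq A(t,t+1)$. We claim that the following events are overwhelming:
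\begin{enumerate}
\item[(i)] $\|z(t)\|_G\leq N^{1.01}$ for all $t\leq t_1$;
\item[(ii)] $A(s,t)\geq\sum_{s\leq u<t}\alpha_u-\sqrt{t-s}\log N$ for all $0\leq s<t\leq t_1$;
\item[(iii)] at most $N^{0.02}$ of the steps $1,\ldots,t_1$ are exceptional;
\item[(iv)] $A(0,t_1)\geq ct_1$.
\end{enumerate}
For (i), let $Y_t=\|z(t)\|_G^2/M$. By Lemma \ref{energy}, $Y_t\leq Y_{t-1}+1+I_t$, where $I_t=2\ip{z(t-1)}{G\zeta_t}/M$ has conditional mean $0$ and $|I_t|\leq2Y_{t-1}^{1/2}$. Hence $\expec Y_t^k\leq\expec Y_{t-1}^k+C_k(1+\expec Y_{t-1}^{k-1})$. By induction $\expec Y_t^k\leq C_kt^k$ for every $k$, and Markov's inequality gives (i). Event (ii) is covered by Azuma's inequality, and (iii) by a binomial tail bound for the number of hits. For (iv), note that a toppling lowers $\ip\omega\eta$ by at most $2/M$, so that an avalanche started at $x$ lowers it by at most $2\omega_x$. As $0\leq\ip\omega\eta\leq NM$, we get $2A(0,t_1)\geq\sum_{t=1}^{t_1}U_t\omega_{X_t}/M-N$, and Hoeffding's inequality applies. We now assume (i)--(iv).

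Let $\tau=\lfloor\sqrt N\rfloor$, and call $t$ {\em slow} if $t\geq\tau$ and $A(t-\tau,t)<N^{1/3}$. The last $\tau$ steps contribute at most $2\tau$ to $\|z(t)\|_1$. Applying \eqref{l1} to $z(t-\tau)$, we find
\begin{equation}\label{zsmall}
\|z(t)\|_1\leq N^{0.85}\qquad\mbox{if $t$ is not slow.}
\end{equation}
In any block of $\tau$ consecutive times, the sum of $\alpha_t$ over the slow times is at most $2N^{1/3}$; this follows from (ii) at the last slow time of the block. Since $0\leq q\leq1$ and $\omega_i\geq d_i/2$, we have $\|q(\eta(t))\|_1/N\leq C\sqrt{\alpha_t}$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{slow}
\sum_{t\ \rm slow}\|q(\eta(t))\|_1/N\leq Ct_1N^{-1/12}\leq N^{0.93}.
\end{equation}

At any time we can write $\psi(v_i)=\kappa_i(z_i+w_i)$ with $0\leq\kappa_i\leq\kappa$, and we also have $\psi(v_i)\leq q(\eta_i)$. For $N\geq\kappa$ this gives
\begin{equation}\label{monotone}
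\Big(w-\frac{\psi(v)}N\Big)^-\leq w^-+\frac{\min(\kappa|z|,q(\eta))}N,\qquad\Big|w-\frac{\psi(v)}N\Big|\leq|w|+\frac{\kappa|z|}N.
\end{equation}
The matrices $K_t$ are nonnegative and contract $\ell^1$, so we can iterate the first inequality. We use \eqref{slow} at slow times, \eqref{zsmall} at the other times, and (iii) for the terms $r_t$. The result is
$$
\|w^-(t_1)\|_1\leq\big\|K_{0,t_1}|v(0)|\big\|_1+CN^{0.93}\lesssim N^{0.995}.
$$
In the last step we used \eqref{l1}, (iv) and $\|\,|v(0)|\,\|_G\leq N^{3/2}$. Since $|\ip\omega{z(t_1)}|\leq\|\nabla\omega\|_2\|z(t_1)\|_G=o(N^2)$, it follows that $\ip\omega{v(t_1)}\geq-o(N^2)$. Now $q(y)\geq y-(1-b)$ on $[0,1]$, and $\rho>1-b$ because $p>0$. Therefore $\alpha_{t_1}\geq2c_0$ for some constant $c_0>0$.

By stationarity, the event that $\alpha_t\geq2c_0$ for all $|t|\leq N^2$ is overwhelming. Azuma's inequality then gives the asserted lower bound on $A$. In particular there are no slow times. Iterating the second inequality in \eqref{monotone}, we obtain $\|v(t_1)\|_1\lesssim N^{0.995}$ on an overwhelming event. By stationarity again, $\cG$ is overwhelming for $\delta=0.004$.

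Finally, by Lemma \ref{recursion} the hole moves to $j$ with probability at most $2/N$ per step. If $h=j$ and $\|v\|_1\leq N^{1-\delta}$, it moves away with probability $p+o(1)$. In stationarity these two flows are equal, so $\prob(h=j)\leq C/N$.
\end{proof}

On $\cG$, every interval of at least $\log^2N$ steps in $[-N^2,N^2]$ contains an avalanche, since at most one grain can be added without causing one.

\subsection{The effect of old additions}

We next show that, after smoothing, $v$ follows the averaged dynamics with the source
$$
\Xi_t=\xi^0_te_{X_t}+\varphi(v(t-1))/N.
$$

\begin{proposition}\label{old}
Uniformly in $j$,
$$
\tn{(P_\ell v(0))_j-\textstyle\sum_{\tau\geq0}(P_{\ell+\tau}\Xi_{-\tau})_j}\lesssim\ell^{-1/2}m.
$$
\end{proposition}

\begin{proof}
For $-T\leq t\leq0$ we write $s=\ell-t$, $u_s=\cL g_s$, $\theta_t=(Ge_{h(t)})/\bar n$ and
$$
H_t=\ip{g_s-\theta_tu_s}{v(t)}.
$$
The term with $\theta_t$ corrects for the motion of the hole. By Lemma \ref{heat}(2), $\tn{H_0-(P_\ell v(0))_j}\lesssim m/\ell$. By \eqref{mass}, $H_{-T}$ and the terms with $\tau\geq T$ in the statement are negligible. It therefore suffices to compare $H_t-H_{t-1}$ with $\ip{g_s}{\Xi_t}$ for $-T<t\leq0$.

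Put $\beta_t=\chi_t(Ge_{X_t})/\bar n$. By \eqref{odometer}, the toppling numbers of a non-exceptional step satisfy $n/\bar n=\beta_t+\theta_t-\theta_{t-1}$. In an exceptional step the two sides differ by at most $C$. So Lemma \ref{taylor} allows us to replace $K_t^*(g_s-\theta_tu_s)$ by $g_s+(\beta_t-\theta_{t-1})u_s$ off the hole. By Lemma \ref{heat}(2), $g_{s+1}=g_s+u_s-\kappa g_s/N$ and $u_{s+1}=u_s$, up to errors of $\ell^1$-norm $\lesssim s^{-2}$. Inserting \eqref{rec}, and writing $v$ for $v(t-1)$, we obtain
\begin{equation}\label{increment}
H_t-H_{t-1}-\ip{g_s}{\Xi_t}=\ip{g_s}{(\xi_t-\xi_t^0)e_{X_t}+\psi(v)/N}+\ip{(\beta_t-1)u_s}v+I_t,
\end{equation}
where
$$
|I_t|\lesssim\ip{\gamma_s}{|v|}+\gamma'_s(X_t)+s^{-1}\ind_{t\ \rm exceptional}.
$$
Here $\gamma_s,\gamma_s'\geq0$ are deterministic, with $\|\gamma_s\|_1\leq s^{-3/2}$ and $\|\gamma_s'\|_1\leq s^{-1}$. We sum over $t$, and treat the three terms on the right of \eqref{increment} in turn.

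By \eqref{drift}, the first term is a martingale difference. Given the past and $X_t=i\neq h(t-1)$, the probability that $\xi_t\neq\xi_t^0$ is at most $C|v_i|$. So the sum has variance at most
$$
\frac CN\sum_s\big(m\|g_s\|_2^2+\|g_s\|_\infty^2\big)\lesssim\frac mN+\frac1{N\ell}\leq\frac{Cm^2}\ell.
$$

In the second term, $|\beta_t|\leq C$ and $\expec(\beta_t\mid\cF_{t-1})-1=G\psi(v)/(\rho N\bar n)$. On $\cG$ this is $O(N^{-\delta})$, by \eqref{green}. So the conditional means contribute at most $CN^{-\delta}m\sum_s\|u_s\|_1\lesssim N^{-\delta}m$ in norm. What remains is a martingale with variance at most $Cm^2\sum_s\|u_s\|_1^2\lesssim m^2/\ell$.

In the third term, the sum of the $\ip{\gamma_s}{|v|}$ has norm at most $C\ell^{-1/2}m$. The sum of the $\gamma_s'(X_t)$ has mean $\lesssim1/N$ and variance at most $C/(N\ell)$. On $\cG$, each exceptional step is a hit or follows a hit within $\ell$ steps, and each hit accounts for at most two exceptional steps. So the last sum is at most $C\sum_{-2T<t\leq0}s^{-1}\ind_{t\ \rm hit}$. Its conditional means add up to $\lesssim1/N$, and its martingale part has variance at most $C/(N\ell)$.
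\end{proof}

\subsection{The effect of recent additions}

Iterating \eqref{rec} gives $v(0)=K_{-L,0}v(-L)+R$, where $R=R'+R''$ and
$$
R'_j=\sum_{-L<t\leq0}\xi_tK_{t-1,0}(j,X_t),\qquad R''=\sum_{-L<t\leq0}K_{t,0}r_t.
$$
Clearly $\|R\|_1\leq2L$. Although $R_j$ is usually tiny, it affects the variance, because site $j$ may hold an addition that no avalanche has reached yet. This effect is measured by
\begin{equation}\label{Theta}
\Theta(x)=p^{-1}\,\expec\big(U^2\ind_{U<1-\rho}\big)\,(e^x+e^{1-x}-2).
\end{equation}

\begin{lemma}\label{recent}
Uniformly in $j$,
\begin{enumerate}
\item $\expec(|R_j'|\mid\cF_{-L})\leq N^{-1+o(1)}$ and $\expec(R_j'')^2\leq N^{-3/2+o(1)}$;
\item $|N\expec(R_j')^2-\Theta_j|\leq(N^{-\delta}+m)N^{o(1)}$, where $\Theta_j\leq C\log L$ for all $j$, and $\Theta_j=\Theta(j/N)+o(1)$ if $d_j\geq L^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{many}(1), the terms of $R'_j$ are bounded by $\Gamma(X_t)$, where $\Gamma(i)=CL^2/(1+|i-j|)$. This gives the first bound. The set $J=J_j(L)$ from \eqref{window} has at most $N^{1/2+o(1)}$ sites. The vector $Q_te_{h(t-1)}$ is a unit vector or a column of the matrix of an avalanche. By Lemma \ref{many}(2), $R''_j$ is therefore negligible on $\cG$, unless some step in $(-2L,0]$ is a hit at a site of $J$. By Proposition \ref{apriori}, this has probability at most $CL|J|/N^2$.

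(2) The off-diagonal terms of $\expec(R'_j)^2$ add up to at most $(L\|\Gamma\|_1/N)^2=N^{-2+o(1)}$. The diagonal terms, multiplied by $N$, give
\begin{equation}\label{diagonal}
\sum_{-L<t\leq0}\sum_i\expec\big(\xi_t^2K_{t-1,0}(j,i)^2\mid X_t=i\big).
\end{equation}
We compare with the abelian process that starts from the hole $h(-2L)$ at time $-2L$, and receives a grain at $X_s$ whenever $\chi_s^0=1$. We mark its quantities with a tilde. On $\cG$ the two processes have the same steps, unless some step in $(-3L,0]$ is a hit or has $\chi_s\neq\chi_s^0$. This has probability at most $CLN^{-\delta}$. Given $X_t=i$, it has probability at most $CLN^{-\delta}+Cm$.

Each added grain moves $\tilde h$ to a uniformly chosen other point of $\mathbb Z/M\mathbb Z$. At a cost $C/N$ in total variation, we may therefore take $\tilde h(-L)$ to be uniform. Since $\|\Gamma\|_2^2\leq CL^4$, the sum \eqref{diagonal} equals its analogue $\Theta_j$ for the abelian process, with $\xi_t^0$ in place of $\xi_t$, up to the stated error.

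Now $\tilde h(t)=\tilde h(t-1)-\chi_t^0X_t$ is uniform and independent of $(X_t,U_t)$. Let $f_t=\tilde K_{t,0}(j,\cdot)$ and $f'_t(i)=\sum_yf_t(y)K^{(i)}(y,i)$, where $K^{(i)}$ is the matrix of the step that adds one grain at $i$ and ends with the hole $\tilde h(t)$. Then
$$
\Theta_j=\expec\big(U^2\ind_{U<1-\rho}\big)\sum_t\expec\|f_t\|_2^2+\expec\big((U-\rho)^2\ind_{U\geq1-\rho}\big)\sum_t\expec\|f_t'\|_2^2.
$$
By \eqref{trapezoid}, Lemma \ref{one}(1) applies to $K^{(i)}(y,i)$ with $\nu=\min(d_y,d_{\tilde h(t)})$. Summing over $i$ gives $\|f'_t\|_1\leq C$. Also $\|f'_t\|_\infty\leq\|f_t\|_\infty$. The activity $\tilde A(t,0)$ is a sum of $|t|$ bounded i.i.d.\ variables with mean at least $c$. So Lemma \ref{many}(3) gives $\expec\|f_t\|_\infty\leq C/(1+|t|)$, and hence $\Theta_j\leq C\log L$.

Suppose now that $d_j\geq L^3$, so that $d_y\geq d_j/2$ on $J$. The same bound on $K^{(i)}$ gives $\|f'_t\|_\infty\leq Cd_j^{-1/2}+C(1+d_{\tilde h(t)})^{-1/2}$. Thus $\sum_t\expec\|f_t'\|_2^2\leq CL^{-1/2}$.

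If $j$ is in the range of some avalanche in $(t,0]$, then $\|f_t\|_\infty\leq C(1+n_j)^{-1/2}$, where $n$ belongs to the last such avalanche. By \eqref{trapezoid} we have $n_j\geq L^3$, unless one of the holes or addition sites is within distance $L^3$ of $\{0,j,M\}$. That has probability at most $CL^4/N$. So this case contributes $o(1)$ to $\sum_t\expec\|f_t\|_2^2$.

In the remaining case, $f_t=e_j$ unless $\tilde h(t)=j$. Suppose that $k$ grains are added in $(t,0]$. The $k+1$ successive holes are i.i.d.\ uniform, up to an error $O(k/N)$ in total variation. The range of an avalanche lies on that side of the old hole to which the hole moves. So all ranges miss $j$ precisely when the holes move monotonically away from $j$. With $x=j/N$, this has probability
$$
\frac{x^{k+1}+(1-x)^{k+1}}{(k+1)!}+O(L^2/N).
$$
The expected number of times $t\in(-L,0]$ with a given value of $k$ increases to $1/p$ as $L\to\infty$. Summing over $k\geq0$ gives \eqref{Theta}.
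\end{proof}

\subsection{Decomposition of the stationary energies}

For a stationary sequence $F(t)$ of random vectors, let
$$
\cP_NF(t)=\frac1N\sum_{\tau\geq L^2}P_\tau F(t-\tau-1).
$$
By \eqref{mass} and Lemma \ref{heat}(1), $\tn{(\cP_NF)_j}$ is bounded by each of
\begin{equation}\label{three}
\frac\kappa{p+\kappa}\cdot\frac1\kappa\max_i\tn{F_i},\qquad\frac C{\sqrt N}\tn{\|F\|_2},\qquad\frac{C\log N}N\tn{\|F\|_1}.
\end{equation}
We define
$$
Z_j=\sum_{\tau\geq L^2}\xi^0_{-\tau}P_\tau(j,X_{-\tau}),\qquad D=\cP_N\varphi(v),
$$
so that $Z+D=\sum_{\tau\geq L^2}P_\tau\Xi_{-\tau}$ is $\cF_{-L^2}$-measurable. By shifting time, we regard all these vectors as stationary sequences. Lemma \ref{heat}(1) gives
\begin{equation}\label{Zvar}
N\expec Z_j^2=\sigma^2\sum_{\tau\geq L^2}\|g_\tau\|_2^2\leq C\sum_{\tau\geq1}\frac{e^{-p\tau/N}}{\sqrt{\tau(\tau+d_j)}}\leq C\log(eN/d_j).
\end{equation}

\begin{proposition}\label{decomp}
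We have $v=Z+D+R+\varepsilon$, where
$$
\tn{\varepsilon_j}\leq\ell^{-1/5}m+C\sqrt{(\log L)/N}\,\ind_{d_j<L^3}.
$$
\end{proposition}

\begin{proof}
Let $f=K_{-L,0}(j,\cdot)$, $W=W_j(L)$ and $J=J_j(L)$. Since $v$ vanishes at the hole, $v_j-R_j=\ip{\hat f}{v(-L)}$. On $\cG$, parts (2) and (4) of Lemma \ref{many} and the Cauchy--Schwarz inequality give $\ip{\hat f}y^2\leq CW^{-1}\sum_ie^{-c|i-j|/W}y_i^2$ for every $y$. The weights on the right are deterministic. So for any random vector $y$ that is bounded by a power of $N$, however it depends on $f$,
\begin{equation}\label{envelope}
\tn{\ip{\hat f}y}\leq C\max_{i\in J}\tn{y_i},
\end{equation}
up to a negligible error. We now make three replacements.

First we replace $v(-L)$ by $P_\ell v(-L)$. On $\cG$ we have $\|\hat f-P_\ell^*\hat f\|_*^2\leq C\ell W^{-3}$, by \eqref{spectral}. Both $\hat f$ and $P_\ell^*\hat f$ are negligible outside $J$, and $\expec\sum_{i\in J}\bar n_iv_i^2\lesssim m^2W^3/L$ by \eqref{window}. So the error has norm $\lesssim m\sqrt{\ell/L}=\ell^{-1/2}m$.

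Next we replace $(P_\ell v(-L))_i$, for $i\in J$, by $Z_j+D_j$. By Proposition \ref{old} and \eqref{envelope}, we have to compare $Z_j+D_j$ with $\sum_{\tau\geq L}(P_{\tau-L+\ell}\Xi_{-\tau})_i$. For deterministic vectors $u_\tau$, indexed by a set of $k$ times,
\begin{equation}\label{source}
\tn{\textstyle\sum_\tau\ip{u_\tau}{\Xi_{-\tau}}}\leq C\big(N^{-1/2}+m\sqrt{k/N}\big)\big(\textstyle\sum_\tau\|u_\tau\|_2^2\big)^{1/2}.
\end{equation}
Times $\tau>T$ are negligible. For $L^2\leq\tau\leq T$, Lemma \ref{heat} gives
$$
\|P_{\tau-L+\ell}(i,\cdot)-P_\tau(j,\cdot)\|_2^2\lesssim L\tau^{-2}+W^{1/2}W_j(\tau)^{-3/2}\leq2L^{1/4}\tau^{-5/4}.
$$
By \eqref{source}, these times give an error $\lesssim L^{-1/8}m=\ell^{-1/4}m$. For the remaining times,
$$
\sum_{L\leq\tau<L^2}\|P_{\tau-L+\ell}(i,\cdot)\|_2^2\leq C\min\big(\log L,L/\sqrt{d_i}\big).
$$
They give an error of at most $C\ell^{-1/2}m+C\sqrt{(\log L)/N}\,\ind_{d_j<L^3}$.

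We have arrived at $\|\hat f\|_1(Z_j+D_j)$, and it remains to replace $\|\hat f\|_1$ by $1$. Let $E$ be the event that $X_t\in J\cup\{h(t-1),h(t-1)-j,-j\}$ for some $t\in(-2L,0]$. Then $\prob(E\mid\cF_{-2L})\leq N^{-1/3}$. On $\cG\setminus E$, no step in $(-L,0]$ is exceptional, and site $j$ has a grain at time $0$. By Lemma \ref{many}(2), the probability that this grain was added after time $-L$ is negligible. Hence $1-\|f\|_1$ is negligible, while $\|\hat f-f\|_1\leq C/L$. Since $\tn{Z_j+D_j}\lesssim m$ by \eqref{three} and \eqref{Zvar}, the last error is $\lesssim(L^{-1}+N^{-1/6})m$.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{main}, part (1).}
By \eqref{three}, $\tn{D_j}\leq\kappa m/(p+\kappa)$. By Lemma \ref{recent} and $m\geq N^{-1/2}$, we have $\tn{R_j}\leq C\sqrt{(\log L)/N}+o(m)$. So Proposition \ref{decomp} and \eqref{Zvar} give
$$
m\leq C\sqrt{\frac{\log N}N}+\Big(\frac\kappa{p+\kappa}+o(1)\Big)m.
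$$
As $p>0$, we conclude that $m\leq C\sqrt{(\log N)/N}$.

We insert this in Lemma \ref{recent} and Proposition \ref{decomp}, and find
\begin{equation}\label{rest}
N\expec(R_j+\varepsilon_j)^2\leq C+C(\log L)\ind_{d_j<L^3}.
\end{equation}
Together with \eqref{Zvar}, this gives $N\expec(v_j-D_j)^2\leq C\log(eN/d_j)$, and therefore $\expec\|v-D\|_2^2\leq C$. Now $|D|\leq\kappa\cP_N|D|+\kappa\cP_N|v-D|$. Applying the first two bounds in \eqref{three} to these two terms, we obtain
\begin{equation}\label{Dbound}
\max_j\tn{D_j}\leq CN^{-1/2}.
\end{equation}
Finally, $|\eta_j-\rho-v_j|\leq\ind_{h=j}$ and $\prob(h=j)\leq C/N$.
\qed

\medskip\noindent
{\it Proof of Theorem \ref{main}, part (2).}
By symmetry, let $j=d_j$. By \eqref{rest}, \eqref{Dbound} and $\log L=o(\log N)$, we have $N\expec(\eta_j-\rho-Z_j)^2=o(\log(N/j))$. So we only need the asymptotics of \eqref{Zvar}. Let $j'=\max(j,L^2)$, so that $\log(N/j')\sim\log(N/j)$. For fixed $B\geq2$, the terms with $\tau\notin[Bj',N/B]$ contribute $O(\log B)$. It therefore suffices to prove that
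$$
\tau\|g_\tau\|_2^2\to\frac1{2p}\qquad\mbox{whenever }\tau/j'\to\infty\mbox{ and }\tau/N\to0.
$$
Let $\nu_k(s)=\sum_ig_s(i)i^k$ and $\nu_{-1}=0$. Applying $\cA$ to $i^k$ gives, for fixed $k\geq1$,
$$
\nu_k'=\tfrac p2k(k+1)\nu_{k-1}+O(\nu_{k-2}+\nu_k/N),\qquad\nu_k(0)=j^k.
$$
By \eqref{mass} and induction, $\nu_k(s)=(k+1)!\,(ps/2)^k+o(\tau^k)$, uniformly in $s\leq\tau$. So the moments of the function $y\mapsto\tau g_\tau(\tau y)$, linearly interpolated, converge to those of the gamma density $(2/p)^2ye^{-2y/p}$. By Lemma \ref{heat}(1), these functions are bounded in $H^1(0,\infty)$ and have a bounded exponential moment. They therefore converge in $L^2(0,\infty)$. The integral of the square of the limit is $1/(2p)$.
\qed

\section{The $(N,[a,b])$-model: fluctuations in the bulk}\label{fluct}

\subsection{The limit field}

Let $\phi_0,\phi_1,\ldots$ be the orthonormal polynomials for the weight $x(1-x)$ on $[0,1]$. They are the eigenfunctions of the operator $u\mapsto\frac p2(x(1-x)u)''$, whose heat kernel is
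$$
k_s(x,y)=y(1-y)\sum_{n\geq0}e^{-p(n+1)(n+2)s/2}\phi_n(x)\phi_n(y).
$$
Let $\cW$ be white noise on $\mathbb R\times(0,1)$, and put
\begin{align*}
\cZ(t,x)&=\sigma\int_{-\infty}^t\int_0^1e^{-\kappa(t-s)}k_{t-s}(x,y)\,\cW(ds,dy),\\
\cP F(t,x)&=\int_0^\infty\int_0^1e^{-\kappa s}k_s(x,y)F(t-s,y)\,dy\,ds.
\end{align*}
Near $0$, the function $\varphi$ coincides with
$$
\varphi_0(s)=\begin{cases}0&\mbox{if }3a+b<2,\\ \kappa s^+&\mbox{if }3a+b=2,\\ \kappa s&\mbox{if }3a+b>2.\end{cases}
$$
We will see that the equation
\begin{equation}\label{spde}
\Phi=\cZ+\cP\varphi_0(\Phi)
\end{equation}
has a unique solution for which $\tn{\Phi(t,x)-\cZ(t,x)}$ is bounded. In words, $\Phi$ is the stationary solution of
$$
\partial_t\Phi=\tfrac p2\,\partial_x^2\big(x(1-x)\Phi\big)-\kappa\Phi+\varphi_0(\Phi)+\sigma\dot\cW.
$$
We write $\Phi(x)=\Phi(0,x)$.

\begin{theorem}\label{clt}
Let $0\leq a<b\leq1$, let $\eta$ have distribution $\mu_N$, and let $N\to\infty$ with $j/N\to x\in(0,1)$.
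\begin{enumerate}
\item The variable $\sqrt N(\eta_j-\rho)$ converges in distribution to $\Phi(x)$, jointly for finitely many such sequences of sites. If $3a+b\neq2$, then $\Phi$ is a centered Gaussian field with
$$
\expec\,\Phi(x)\Phi(x')=\sigma^2\int_0^\infty\int_0^1e^{-2\kappa_0s}k_s(x,y)k_s(x',y)\,dy\,ds,\qquad\kappa_0=\kappa\ind_{3a+b<2}.
$$
\item With $\Theta$ as in \eqref{Theta},
$$
N\var(\eta_j)\to g(x):=\var(\Phi(x))+\rho^2+\Theta(x).
$$
\end{enumerate}
\end{theorem}

The three terms of $g$ come from the width of the peak at $\rho$, from the hole, and from additions that are still waiting for an avalanche.

\begin{corollary}\label{sharp}
For all large $N$ and all $j$,
$$
c\,\frac{\log(eN/d_j)}N\leq\var(\eta_j)\leq C\,\frac{\log(eN/d_j)}N.
$$
Moreover, $g(x)\sim\frac{\sigma^2}{2p}\log(1/x)$ as $x\to0$.
\end{corollary}

\begin{proof}
The upper bound is in Theorem \ref{main}(1). Every sequence of sites has a subsequence along which $j/N$ converges. Along it, the lower bound follows from Theorem \ref{main}(2) or from $g\geq\rho^2$. For the last claim, let $x_n\to0$. Choose $N_n\geq1/x_n$ so large that $N_n\var(\eta_{\lceil x_nN_n\rceil})$ is within $1$ of $g(x_n)$, and apply Theorem \ref{main}(2).
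\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{clt}, part (1).}
We start with the kernels. On polynomials in $i/M$ of bounded degree, $N\cA$ converges to $u\mapsto\frac p2(x(1-x)u)''-\kappa u$. So if $\tau/N\to s>0$, then
\begin{equation}\label{kernel}
NP_\tau(j,\lceil Ny\rceil)\to e^{-\kappa s}k_s(x,y)
\end{equation}
when integrated against polynomials in $y$. The gradient bound in Lemma \ref{heat}(1) improves this to convergence in $L^2(dy)$. By the same lemma, the squared $L^2(dy)$-norm of the left side is at most $Ce^{-ps}(s(s+d_j/N))^{-1/2}$, where $s=\tau/N$. So the kernels, restricted to $\tau\geq L^2$, also converge in $L^2(ds\,dy)$ and in $L^1(ds;L^2(dy))$.

In the limit we find that $k_s\geq0$, that the kernel of $\cP$ has mass $1/(p+\kappa)$, and that $\expec\cZ(t,x)^2\leq C\log(e/\min(x,1-x))$. By the Cauchy--Schwarz inequality in $y$, $\tn{\cP|\cZ|(t,x)}$ is bounded. Hence $F\mapsto\cP\varphi_0(\cZ+F)$ is a contraction for the norm $\sup_{t,x}\tn{F(t,x)}$, with constant $\kappa/(p+\kappa)$. So \eqref{spde} has a unique solution, and $\Phi-\cZ$ is the limit of the iterates $F^{(0)}=0$, $F^{(k+1)}=\cP\varphi_0(\cZ+F^{(k)})$. If $\varphi_0=0$, then $\Phi=\cZ$. If $\varphi_0(s)=\kappa s$, then $\Phi=\sum_k(\kappa\cP)^k\cZ$, and by the semigroup property this sum cancels the exponential factor in $\cZ$. This gives the stated covariances.

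Next we define the discrete iterates $D^{(0)}=0$, $D^{(k+1)}=\cP_N\varphi_0(Z+D^{(k)})$. We have
$$
|\varphi(v)-\varphi_0(Z+D)|\leq Cv^2+\kappa|R|+\kappa|\varepsilon|.
$$
By Theorem \ref{main}(1), $\expec\|v^2\|_1\leq C$, and on $\cG$ we have $\|v^2\|_1\leq N^{1-\delta}$. So $\tn{\|v^2\|_1}\leq CN^{(1-\delta)/2}$. Moreover $\|R\|_1\leq2L$, and $\tn{\|\varepsilon\|_1}\lesssim\ell^{-1/5}\sqrt N$ by Proposition \ref{decomp}. The third bound in \eqref{three} now shows that each coordinate of $D-\cP_N\varphi_0(Z+D)$ has norm $o(N^{-1/2})$, uniformly. With the first bound in \eqref{three} and with \eqref{Dbound}, we get
\begin{equation}\label{picard}
\sqrt N\max_j\tn{D_j-D_j^{(k)}}\leq C\Big(\frac\kappa{p+\kappa}\Big)^k+o(1).
\end{equation}

It remains to pass to the limit in $Z$ and $D^{(k)}$, which depend only on the i.i.d.\ pairs $(X_t,U_t)$. Let $\cW_N$ be the signed measure that, for every $t$, spreads the mass $\xi_t^0/(\sigma\sqrt N)$ uniformly over the cell $N^{-1}((t-1,t]\times(X_t-1,X_t])$. Then $\tn{\cW_N(F)}\leq\|F\|_{L^2}$ for deterministic $F$. By the central limit theorem, the values of $\cW_N$ on rational rectangles converge jointly in law to those of $\cW$. By Skorokhod's theorem we may assume that they converge a.s. They then also converge in $L^2$, because their second moments converge. Consequently $\cW_N(F_N)\to\cW(F)$ in $L^2$ whenever $F_N\to F$ in $L^2$.

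By \eqref{kernel}, it follows that $\sqrt NZ_i(\tau)\to\cZ(t,y)$ in $L^2$ whenever $(\tau,i)/N\to(t,y)\in\mathbb R\times(0,1)$. By induction on $k$, also $\sqrt ND_i^{(k)}(\tau)\to F^{(k)}(t,y)$ in $L^2$. Indeed, $\varphi_0$ is Lipschitz and positively homogeneous, and the kernels converge in $L^1(ds;L^2(dy))$. The second moments of the integrands are bounded by the integrable function $C\log(e/\min(y,1-y))$, so dominated convergence applies. With \eqref{picard} we conclude that
\begin{equation}\label{conv}
\sqrt N(Z_j+D_j)\to\Phi(x)
\end{equation}
jointly in distribution, with convergence of the first two moments. Finally, $\sqrt N(\eta_j-\rho-Z_j-D_j)\to0$ in probability, by Lemma \ref{recent}(1) and Propositions \ref{apriori} and \ref{decomp}.
\qed

\subsection{The position of the hole and the limiting variance}

For the second part of the theorem we need one more lemma.

\begin{lemma}\label{hole}
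We have $N\prob(h=j)\to1$, uniformly in $1\leq j\leq N$.
\end{lemma}

\begin{proof}
Let $I=h(0)-j$ modulo $M$. Then $I\neq h(0)$ and $\prob(I=0)\leq C/N$. We first show that $v_I\to0$ in probability, using Proposition \ref{decomp}.

Since $\expec\|\varepsilon\|_2^2\to0$, we have $\varepsilon_I\to0$. For fixed $\gamma>0$, the set $B=\{i:|Z_i+D_i|>\gamma\}$ is $\cF_{-L}$-measurable and has bounded expected size. On $\cG$, and in the absence of hits in $(-L,0]$, the event $I\in B$ requires that $h(t-1)-X_t$ or $-X_t$ lies in $B+j$ for some $t\in(-L,0]$. So $\prob(I\in B)=O(L/N)$. For $R_I$ we use the coupling in the proof of Lemma \ref{recent}. Outside an event of probability $o(1)$, we have $R''=0$ and
$$
|R'_I|\leq\sum_{-L<t\leq0}\frac{CL^2}{1+|\tilde I-X_t|},\qquad\tilde I=\tilde h(0)-j.
$$
Here $\tilde I$ is uniform and independent of $X_t$, so the right side has mean at most $N^{-1+o(1)}$. Hence $v_I\to0$, and $q(\eta_I)\to p$ in probability.

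If $\eta(0)$ has no anomalous site and $I\neq0$, the hole moves to $j$ in the next step with probability $q(\eta_I)/N$. In any case it does so with probability at most $2/N$. On $\cG$ an anomalous site requires a hit in $(-L,0]$, which has probability $o(1)$. So the stationary flow into $\{h=j\}$ is $(p+o(1))/N$. As in the proof of Proposition \ref{apriori}, the flow out of this set is $(p+o(1))\prob(h=j)$, up to a negligible error.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{clt}, part (2).}
By Proposition \ref{decomp} and Lemma \ref{recent}(1), $v_j=Z_j+D_j+R'_j$ up to an error of norm $o(N^{-1/2})$. Since $Z_j+D_j$ is $\cF_{-L}$-measurable, the same lemma shows that its covariance with $R'_j$ is $o(1/N)$, and that $\expec R'_j=o(N^{-1/2})$. So \eqref{conv} and Lemma \ref{recent}(2) give
$$
N\var(v_j)\to\var(\Phi(x))+\Theta(x).
$$
We have $\eta_j-\rho=v_j+(\eta_j-\rho)\ind_{h=j}$, and the product of these two terms is zero. The second term has mean $O(1/N)$. On $\cG$, site $j$ is anomalous only if there was a hit at $j$ in $(-L,0]$, which has probability at most $CL/N^2$. By Lemma \ref{hole}, the second term therefore has second moment $(\rho^2+o(1))/N$.
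\qed

\end{document}
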